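\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\sm}{\setminus}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\textsc{#1}}
\newcommand{\pf}[1]{\par\medskip\textit{#1.}}
\newcommand{\fin}{\quad$\Box$\par\medskip}

\title[Comparison of finite-order knot invariants]{On comparison of finite-order invariants of knots in a three-manifold and in its submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M'$ be a connected open subset of a connected oriented 3-manifold $M$, both with finitely generated fundamental groups. If $M$ is irreducible, then every finite-order invariant of knots in $M'$ extends to an invariant of the same order in $M$ if and only if loops of $M'$ which are freely homotopic in $M$ are freely homotopic in $M'$. The coefficient group is arbitrary, and nothing is assumed about essential tori. For reducible $M$ the same is true under one additional condition on embedded spheres.

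This condition, together with bijectivity on fundamental groups, is necessary and sufficient for the restriction of invariants to be an isomorphism in all orders. These criteria replace the infinite list of hypotheses in Vassiliev's comparison theorems.
\end{abstract}

\maketitle

\section*{Introduction}

The first comparison theorem for finite-order knot invariants is due to Lin \cite{lin}: a 3-manifold with $\pi_1=\pi_2=0$ has the same invariants as $\R^3$; see also \cite{eis}. Kalfagianni \cite{kalf} found the invariants of $\R^3$ among those of closed irreducible manifolds.

Vassiliev \cite[\S\,1.7]{vas} extended Lin's theorem to pairs $M'\subset M$ of oriented 3-manifolds. Call a \emph{route} any component of the space of closed curves with a prescribed diagram of self-intersections. By Theorem $1'$ of \cite{vas}, all finite-order invariants extend from $M'$ to $M$ provided that

a) every route of $M$ contains at most one route of $M'$, and

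b) the inclusion of every route of $M'$ in the corresponding route of $M$ is surjective on one-dimensional homology.

\noindent
Theorem 1 of \cite{vas} deals with the case $\pi_1(M')\cong\pi_1(M)$, and gives an isomorphism of the groups of invariants if all maps in b) are bijective.

Condition b) appears because the homology of routes carries the obstructions to the integration of weight systems. Such obstructions do arise, both from spheres \cite{vas}, \cite{lieb} and from tori \cite{kl2}. But the condition is very restrictive: already for contractible curves without self-intersections it forces $H_1(M')\to H_1(M)$ to be onto.

We assume that both fundamental groups are finitely generated. Our results can be summarized in three statements.
\medskip

{\bf 1. In an irreducible manifold, order zero decides the extension problem.}

If $M$ is irreducible, then condition b) can be omitted altogether, and a) is needed only for curves without self-intersections. What remains is obviously necessary. Thus the invariants of all orders extend as soon as those of order zero do. For reducible $M$ it is enough to add one condition on spheres; see Theorem 1.
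\medskip

{\bf 2. The fundamental group and order one decide the isomorphism problem.}

For any $M$, restriction is bijective in all orders if and only if $\pi_1(M')\to\pi_1(M)$ is bijective and the same condition on spheres holds. Here this condition is equivalent to the extendability of invariants of order one; see Theorem 2.
\medskip

{\bf 3. The obstructions coming from tori can always be cancelled.}

The comparison argument of \cite{vas} extends a weight system by zero to the routes not represented in $M'$. Without b) this can be impossible, because of Seifert submanifolds with non-orientable base. We assign non-zero values to certain further routes, obtained from routes of $M'$ by turning all Seifert fibers through half a revolution.
\medskip

The step-by-step integration used below is that of \cite{vas}, \cite{lin}, \cite{stan}. The idea of controlling loops of curves by means of Seifert submanifolds goes back to \cite{kalf}, \cite{kl2}, \cite{cher}. We do not treat non-orientable manifolds or infinitely generated groups, and we obtain no criterion for surjectivity alone when the condition on spheres fails.

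Section 1 contains the statements, examples and the elementary part of the theory. The extension is constructed in section 2.

\section{Main results and elementary constructions}

\subsection{The comparison theorems.}

Throughout, $M$ is a connected oriented 3-manifold and $M'\subset M$ a connected open subset; manifolds with boundary are replaced by their interiors. The groups $\pi=\pi_1(M)$ and $\pi'=\pi_1(M')$ are finitely generated. Fix an Abelian group $G\ne0$. Let $V_n(M)$ be the group of $G$-valued invariants of order $\le n$ of oriented knots in $M$, and let
$$r_n:V_n(M)\to V_n(M')$$
be the restriction map.

\head{Definition.} A loop in a 3-manifold \emph{avoids spheres} if, for every embedded 2-sphere, it is freely homotopic to a loop disjoint from this sphere.
\medskip

We consider two conditions on the pair $M'\subset M$.
\begin{itemize}
\item[(C)] Loops in $M'$ which are freely homotopic in $M$ are freely homotopic in $M'$.
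\item[(S)] Every loop which avoids spheres in $M'$ avoids spheres in $M$.
\end{itemize}

\head{Theorem 1.} {\it If {\rm(C)} and {\rm(S)} hold, then $r_n$ is surjective for all $n$.}
\medskip

Condition (C) says exactly that $r_0$ is surjective, and in an irreducible manifold all loops avoid spheres. So we obtain the following criterion.

\head{Corollary.} {\it Let $M$ be irreducible. Then all maps $r_n$ are surjective if and only if {\rm(C)} holds.}

\head{Theorem 2.} {\it The following statements are equivalent:

{\rm(i)} $r_n$ is bijective for all $n$;

{\rm(ii)} $\pi'\to\pi$ is bijective and $r_1$ is surjective;

{\rm(iii)} $\pi'\to\pi$ is bijective and {\rm(S)} holds.

\noindent
They imply that restriction is bijective in all orders also for links with any fixed number of components.}
\medskip

Conditions (C) and (S) follow from conditions a) and b) of the Introduction for curves without self-intersections; see the Remark in \S\,1.5.

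\subsection{Examples.}

1. Condition (C) holds if $\pi'$ embeds in $\pi$ as a retract or as a malnormal subgroup. Hence all finite-order invariants extend from $F\times(0,1)$ to $F\times S^1$, where $F$ is a closed oriented surface of positive genus. They also extend from any compact irreducible manifold with incompressible boundary to its double. In the first of these examples b) always fails.

2. Let $M$ be irreducible. Any finitely generated free malnormal subgroup of $\pi$ is the group of an embedded handlebody $M'$. All rational weight systems of a handlebody are integrable \cite{amr}, \cite{lieb}. By the Corollary, each of them is the restriction of the weight system of an invariant of knots in $M$.

3. Let $M'$ be the oriented twisted interval bundle over a closed non-orientable aspherical surface $F$. Its double $M$ is a circle bundle over $F$. Take a knot whose projection to $F$ has one crossing and two one-sided loops, and move it once around the fibers. The two branches over the crossing move in opposite directions and meet twice, once in each half of $M$. Any invariant of $M$ must have opposite indices at these two singular knots. This is the origin of the construction in \S\,2.3.

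4. Condition (S) cannot be dropped from Theorem 1: apply Theorem 2 to $S^1\times\R^2\subset S^1\times S^2$. However, it is not necessary for surjectivity alone. Let $M'$ be a thin neighborhood of the core of an open solid torus, and let $M$ be this solid torus without a small circle going around $M'$. Then (S) fails, but every invariant of $M'$ extends even to the whole solid torus.

\subsection{Integration along paths.}

A \emph{$j$-knot} is an immersion $S^1\to M$ whose only singularities are $j$ transverse double points. The \emph{indices} $v_j$ of a knot invariant $v=v_0$ are the functions on $j$-knots defined by
\begin{equation}\label{skein}
v_{j+1}(K_\times)=v_j(K_+)-v_j(K_-),
\end{equation}
where $K_\pm$ are the two resolutions of a double point of $K_\times$. The invariant has order $\le n$ if $v_{n+1}=0$.

Fix a chord diagram $D$, i.e.\ $j$ disjoint pairs of points of $S^1$. Let $\Omega_D(M)$ be the space of smooth maps $S^1\to M$ gluing together the points of each pair. Its components are the \emph{routes}. A generic path $\beta$ in $\Omega_D(M)$ consists of $j$-knots, apart from finitely many \emph{crossing changes}, at which it passes through $(j+1)$-knots. For an isotopy invariant $u$ of $(j+1)$-knots, let $\int_\beta u$ be the sum of its values at these knots, taken with the signs of the crossing changes.

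\head{Proposition 1} (\cite[\S\,1.5]{vas}; cf.\ \cite{lin}, \cite{kalf}, \cite{stan}). {\it Let $U\subset\Omega_D(M)$ be open. Suppose that

-- at each curve $L\in U$ with two additional double points,
\begin{equation}\label{exch}
u(L_{\times+})-u(L_{\times-})=u(L_{+\times})-u(L_{-\times});
\end{equation}

-- at each curve of $U$ with a cusp, $u$ vanishes on the adjacent $(j+1)$-knot with a small loop (the one-term relation);

-- at each curve of $U$ in which a third branch passes through one of the $j$ double points, $u$ satisfies the four-term relation.

\noindent
Then integration of $u$ over loops defines a homomorphism $H_1(U)\to G$.}
\medskip

The proof is local, and so applies to any open $U$. The three relations say that the integral vanishes on small loops around the strata of codimension two. The remaining such strata, the tangencies of two branches, impose no condition.

\subsection{Loops in a route.}

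Let $\Gamma$ be the graph obtained from $S^1$ by gluing the pairs of $D$. Routes correspond to conjugacy classes of homomorphisms $\rho:\pi_1(\Gamma)\to\pi$. We call the image $H$ of $\rho$ the \emph{group} of the route and of its knots. We write $C(\cdot)$ for centralizers in $\pi$.

Fix $\rho$. A $j$-knot $K$ of the route has a $\rho$-equivariant lift $\tilde K$ to the universal cover $\tilde M$. If $\tilde K$ meets $k\tilde K$ at a crossing change, we call $k\in\pi$ a \emph{label} of this crossing change. The group of the resulting $(j+1)$-knot is $\gen{H,k}$.

A loop in the route takes the lift to its translate by an element $g\in C(H)$, the \emph{trace} of the loop. All elements of $C(H)$ are traces. If $\gen{H,g}$ is cyclic, then $g$ is the trace of an isotopy. Indeed, we can choose $K$ in a solid torus whose core represents a generator of $\gen{H,g}$, and rotate this solid torus.

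The homology classes of loops with trivial trace are generated by the loops in which one edge of $\Gamma$ sweeps out a class $\sigma\in\pi_2(M)=H_2(\tilde M)$. They depend additively on $\sigma$. By the sphere theorem, $H_2(\tilde M)$ is generated by lifts $\tilde S$ of embedded spheres $S\subset M$. The loop corresponding to $\tilde S$ is represented by a \emph{lasso}: push a thin finger from $\tilde K$ to $\tilde S$, swing its tip around $\tilde S$, and retract it. The knot and the path of the finger can be chosen freely. The crossing changes of the lasso correspond to the points at which $S$ meets the knot \emph{or the finger}.

A finite system of disjoint closed two-sided $\pi_1$-injective surfaces in $M$ has a \emph{dual tree}. Its edges are the lifts of the surfaces to $\tilde M$, and its vertices are the complementary regions. For a system of spheres the edge stabilizers are trivial, and a loop $\gamma$ can be moved off the system if and only if it fixes a vertex. This is always so if $\gamma$ has finite order. Otherwise it means that the line covering $\gamma$ has zero intersection index with all lifts of these spheres. Hence a loop of infinite order avoids spheres if and only if this line has zero intersection index with a generating set of $H_2(\tilde M)$.

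\subsection{The obstruction provided by a sphere.}

The following construction generalizes the example in $S^2\times S^1$ from \cite[\S\,1.4]{vas}.

\head{Proposition 2.} {\it Let $\pi'\to\pi$ be injective, and let $\gamma\in\pi'$ avoid spheres in $M'$ but not in $M$. Then there is an integer-valued homotopy invariant $w$ of 1-knots in $M$, satisfying the one-term relation, with the following properties. Its integral is zero over every loop in the space of curves of class $\gamma^2$ in $M'$, and is $\pm1$ over some loop in the corresponding space for $M$.}

\pf{Proof} The element $\gamma$ translates an axis in the dual tree of some sphere $S\subset M$. The group $C(\gamma^2)$ acts freely on this axis by translations, and so is cyclic. Put $w=1$ on a 1-knot if its two loops are simultaneously conjugate to $\gamma^a$ and $\gamma^{2-a}$ with $a$ odd, and $w=0$ otherwise. Proposition 1 applies to $w$.

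Let the line $\ell$ be the lift of a knot of class $\gamma^2$. A crossing change has $w=1$ exactly when its label is an odd power of $\gamma$, that is, when $\ell$ crosses $\gamma\ell$. So the integral over the lasso about any lifted sphere $\tilde S_1$ equals $\pm\tilde S_1\cdot\gamma\ell=\pm\tilde S_1\cdot\ell$. It is $\pm1$ for a lift of $S$ lying on the axis, and $0$ for spheres of $M'$. Finally, all traces in $M'$ are realized by isotopies, since the centralizer is cyclic. \fin

\textsc{Remark.} For curves without self-intersections, condition a) is (C), and it implies that $\pi'\to\pi$ is injective. Proposition 2 shows that b) for these curves then implies (S).

\section{Construction of the extension}

\subsection{Centralizers.}

We use standard consequences of the compact core, prime decomposition and geometrization theorems; see \cite{afw}. In $\pi$, the centralizer of a non-trivial element of finite order is finite, and a finitely generated virtually solvable subgroup is virtually polycyclic of Hirsch length at most 3.

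We also use the centralizer theorem of Jaco--Shalen and Johannson (\cite[Theorem VI.1.6]{js}; see \cite{afw}, \cite{friedl} for non-Haken manifolds). Applied to the parts of a compact core cut along spheres and discs, it gives finitely many disjoint $\pi_1$-injective compact submanifolds of $M$, the \emph{Seifert pieces}, with two properties. Each is obtained by removing some balls from an aspherical Seifert manifold $W$ with incompressible or empty boundary. Every non-cyclic centralizer of an element of infinite order is contained in a conjugate $P$ of one of the groups $\pi_1(W)$.

Singular knots and paths of them can be pushed off the removed balls. We therefore regard knots in $W$ as knots in $M$. A piece is \emph{flat} if $W$ is a closed Euclidean manifold. In this case $P$ is a free factor of $\pi$, and its elements are translations or screw motions. The screw motions have cyclic centralizers.

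Given a Seifert fibration of $W$, let $t\in P$ be the class of a regular fiber. Let $P_0\subset P$ be the subgroup of index at most 2 which preserves the orientation of the fibers. Elements $k\in P\sm P_0$ satisfy $ktk^{-1}=t^{-1}$ and are called \emph{reversing}. A singular knot in $W$ is \emph{reversing} if its group contains such an element. We need two facts.
\smallskip

(F1) {\it A reversing element $k$ fixes only one vertex of the tree dual to the boundaries of the pieces.} Indeed, the groups of boundary components lie in $P_0$. Consequently $C(k)\subset P$, and the only Seifert group containing $k$ is $P$. Also, if a knot in some piece is homotopic in $M$ to a reversing knot in $W$, then this piece is $W$ and the homotopy can be taken in $W$.
\smallskip

(F2) {\it If $W$ is not flat and $g\in P_0\sm\gen t$, then either $C(g)\cap P$ is cyclic, or $C(g)\cap P_0=\gen{c,t}\cong\Z^2$ for some $c$.} Indeed, $(C(g)\cap P_0)/\gen t$ is cyclic. For a closed Euclidean base this follows from the non-vanishing of the Euler number, and otherwise from the description of centralizers in the group of the base. Applying (F2) to $k^2$, we see that reversing elements $k$ have cyclic centralizers.

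\head{Lemma 1.} {\it Let $H\subset\pi$ be finitely generated and torsion-free.

{\rm1)} If $H$ is not virtually solvable, then it contains an element $h\neq1$ with $C(h)=\gen h\times Z$, where $Z$ is trivial or infinite cyclic and is normalized by $H$.

{\rm2)} If $H\cong\Z^2$, then it contains an element with Abelian centralizer.}

\pf{Proof} Both assertions descend to $\pi$ from any larger group. Doubling a compact core, we may assume that $M$ is closed.

1) We use Hull's result \cite[Lemmas 5.5, 5.6]{hull}. Suppose that a group acts acylindrically and coboundedly on a hyperbolic space, and that a subgroup acts non-elementarily and normalizes no non-trivial finite subgroup. Then this subgroup contains a loxodromic element $h$ whose centralizer in the whole group is $\gen h$.

Apply this first to the tree of the prime decomposition. If $H$ fixes a vertex, apply it to the JSJ tree of the corresponding summand, which is acylindrical by \cite[Lemma 2.4]{wz}. If $H$ fixes a vertex again, it lies in the group of a hyperbolic or Seifert component. For a hyperbolic component use its Cayley graph relative to the cusps; this action is acylindrical by \cite{osin}. In all these cases we get $Z=1$. For a Seifert component use the image of $H$ in the group of the base, which is hyperbolic relative to the boundary subgroups. We get a non-peripheral $h\in H$ with $C(h)\subset\gen{h,t}$, and put $Z=C(h)\cap\gen t$.

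2) The group $H$ lies in the group of an aspherical summand. Suppose that this summand has neither Nil nor Sol geometry. Then $H$ fixes finitely many vertices of its JSJ tree, because the tree is acylindrical and $H$ fixes at most two edges at each vertex. If $1\ne h\in H$ has non-Abelian centralizer, then $C(h)$ lies in the group of one of these vertices, which is of Seifert type. So $h$ lies on one of finitely many lines in $H\otimes\Q$: that of a fiber, of a screw axis, or of the square of a reversing element.

For Nil and Sol, the exceptional lines other than that of the fiber are mirrors of reflections in a virtually cyclic subgroup of $GL_2(\Z)$. They accumulate to at most two lines. In all cases some $h\in H$ is not exceptional. \fin

\subsection{Subgroups defined by submanifolds.}

From now until the end of \S\,2.7 we assume (C). Then $\pi'$ is a subgroup of $\pi$. Let $X=\pi/\pi'$ be the set of components of the preimage of $M'$ in $\tilde M$, with base point $x_0$. Denote by $\pi_x$ the stabilizer of $x\in X$, and by $X^H$ the set of points fixed by $H$. The next lemma applies equally to every $\pi_x$.

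\head{Lemma 2.} {\it {\rm1)} If $H\subset\pi'$ is finite and non-trivial, or virtually polycyclic of Hirsch length 3, then $X^H=\{x_0\}$.

{\rm2)} If $B\subset\pi$ is isomorphic to $\Z^2$ and $B\cap\pi'$ has finite index in $B$, then $B\subset\pi'$.

{\rm3)} If $P$ is the group of a flat piece, then $P\cap\pi'$ is equal to $P$, or is Abelian, or is a Klein bottle group containing the group of an embedded $\pi_1$-injective torus.}

\pf{Proof} Cut a compact core of $M'$ along spheres and discs. We get disjoint compact submanifolds $Y_i\subset M'$ with $\pi_1$-injective boundaries, whose groups are the non-free factors in the Grushko decomposition of $\pi'$. Consider the tree dual to all $\partial Y_i$ in $M$. By the Kurosh theorem, any non-trivial finite or one-ended subgroup of $\pi_x$ fixes a vertex $\tilde Y$ which is a lift of some $Y_i$ to the component $x$.

1) Here the group of $Y_i$ is finite or has cohomological dimension 3, so $\partial Y_i$ consists of spheres. Hence $H$ fixes no vertex other than $\tilde Y$, and $x$ is determined by $H$.

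2) Let $B\cap\pi'$ fix a vertex $\tilde Y$ lying in $x_0$. The group $B$ has a finite orbit, and so fixes some vertex. Take such a vertex nearest to $\tilde Y$. If it is not $\tilde Y$, then the first edge towards $\tilde Y$ is fixed by $B\cap\pi'$ but not by $B$. The quotient by $B$ of the region of this vertex is then an oriented manifold with group $\Z^2$, and one of its boundary components is a torus carrying a proper subgroup of finite index. Take a compact core containing this torus \cite{mcc}. By \cite[Theorem 10.5]{hem} it is a punctured twisted interval bundle. Being oriented, it has the group of the Klein bottle, a contradiction.

3) A non-Abelian $P\cap\pi'$ lies in the stabilizer $Q\subset\pi'$ of some $\tilde Y$. Since $Q$ is freely indecomposable and $P$ is a free factor, $Q=P\cap\pi'$. If $\partial Y_i$ consists of spheres, then $Q$ is a free factor of $\pi$, so $Q=P$. Otherwise $\partial Y_i$ contains a torus and $Q$ has Hirsch length 2. \fin

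\textsc{Lemma 3.} {\it For every finitely generated $H\subset\pi$, the group $C(H)$ has at most one orbit in $X^H$. Equivalently, every route of $M$ contains at most one route of $M'$.}

\pf{Proof} Let $x_0,x\in X^H$. Condition (C) says that $x\in C(h)x_0$ for each single $h\in H$. This settles the case of cyclic $H$. By Lemma 2(1) we may also assume that $H$ is torsion-free and is not virtually polycyclic of Hirsch length 3.

Suppose that $H$ is not virtually solvable. Take $h$ and $Z$ from Lemma 1(1); then $x=zx_0$ with $z\in Z$. If $z\notin C(H)$, then some $k\in H$ conjugates $z$ to $z^{-1}$, and $zx_0=kzx_0=z^{-1}x_0$. Thus $z^2\in\pi'$. Lemma 2(2), applied to $\gen{h,z}$, gives $x=x_0$.

In the remaining case $H$ is $\Z^2$ or a Klein bottle group. Let $B\cong\Z^2$ be its largest Abelian subgroup of finite index. By Lemma 1(2), $x=zx_0$ with $z\in C(B)$. If $H=B$ we are done, so let $k\in H\sm B$. If a non-trivial power of $z$ lies in $B$, then $z\in\pi'$ by Lemma 2(2). Otherwise $\gen{B,z}\cong\Z^3$ lies in the group of a flat piece, by (F2). The element $k$ preserves orientation and has eigenvalues $1,-1$ on $B$, so it acts as $-1$ on the direction transverse to $B$. Therefore $B$ and the element $z^{-1}kzk^{-1}\in\pi'$ generate a lattice of rank 3 in $\pi'$. This lattice commutes with $z$, and so fixes $x$. By Lemma 2(1), $x=x_0$. \fin

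\subsection{Mirror routes.}

Fix a Seifert fibration on each non-flat piece. We fix a fibration on a flat piece only if one of the groups $P'=P\cap\pi_{x_1}$, $x_1\in X$, is a Klein bottle group. It is chosen as follows.

Let $B\subset P'$ be the group of the torus from Lemma 2(3). After surgery along the boundary spheres of the piece, this torus lies in $W$. Its lifts to $\R^3$ are disjoint, so the linear parts of all elements of $P$ preserve the plane spanned by $B$. For $p\in P$ the group $B\cap pBp^{-1}$ then has rank 2 and fixes both $x_1$ and $px_1$. Its centralizer is the translation lattice $A$, so $P=AP'$ by Lemma 3. Thus $[P:A]=2$, and $P=\Lambda\rtimes\Z$, where the generator of $\Z$ acts on $\Lambda\cong\Z^2$ as $-1$.

The group $P'$ is generated by a screw motion and an element $a\in\Lambda$. Hence there is a homomorphism $\varepsilon:P\to\Z/2$ which vanishes on $P'$ but not on $\Lambda$. Choose a primitive $t\in\Lambda$ which has $\varepsilon(t)=1$ and is not proportional to $a$, and fiber $W$ by the lines parallel to $t$. Then $P_0=A$. Every screw motion $k\in P$ has a non-trivial power in $P'$, so by Lemma 3 all its fixed points in $X$ lie in $Px_1$. We conclude that
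\begin{equation}\label{flat}
\mbox{if $k\in P\sm P_0$ fixes $x$, then $\varepsilon(k)=0$ and $\pi_x\cap\gen t=1$.}
\end{equation}

We call the pieces with a chosen fibration \emph{fibered}. For such a piece, let $W_0\to W$ be the covering with group $P_0$. The fibers of $W_0$ are the orbits of a circle action $\varphi_s$, $s\in\R/\Z$. If $W_0\ne W$, we choose this action so that the deck involution reverses it. Then $\varphi_{1/2}$ descends to an orientation-preserving involution $\tau$ of $W$. The induced automorphism of $P$ is the identity on $P_0$ and sends each reversing $k$ to $tk$.

\head{Lemma 4.} {\it If a reversing element $k$ of a fibered piece fixes a point $x$ with $\pi_x\cap\gen t=1$, then $tk$ has no fixed points in $X$.}

\pf{Proof} For a flat piece this follows from (\ref{flat}), since $\varepsilon(t)=1$. Let the piece be non-flat, and let $tk$ fix $y$. Then $k^2=(tk)^2$ fixes $x$ and $y$, so $y=zx$ with $z\in C(k^2)$. This centralizer contains $k$ and $t$, and hence lies in $P$ by (F1). By (F2) it is a Klein bottle group with commutator subgroup $\gen{t^2}$. Therefore $z^{-1}(tk)z=t^mk$ with $m$ odd. Both this element and $k$ belong to $\pi_x$, so $t^m\in\pi_x$, a contradiction. \fin

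\textsc{Definition.} A route, and each of its knots, is \emph{native} if its group fixes a point of $X$, i.e.\ if it contains a route of $M'$. A knot in a fibered piece is \emph{horizontal} if it is reversing and its group fixes a point $x$ with $\pi_x\cap\gen t=1$. The routes of the knots $\tau K$ with $K$ horizontal are \emph{mirror} routes. Routes which are neither native nor mirror are \emph{foreign}.
\medskip

The type of a route depends only on the conjugacy class of its group. By Lemma 4, no mirror route is native. By (F1), a knot $K\subset W$ is mirror if and only if $W$ is fibered and $\tau K$ is horizontal.

Let $K$ be obtained by resolving one double point of a horizontal knot. If $K$ is reversing, then it is horizontal. If not, then $\tau K$ is homotopic to $K$, and so is native. Hence \emph{resolutions of native or mirror knots are native or mirror, and reversing resolutions of mirror knots are mirror}.

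\subsection{Systems of spheres.}

From now until the end of \S\,2.7 we also assume (S).

\head{Lemma 5.} {\it There is a non-empty finite system $\Sp'$ of disjoint spheres in $M'$ with the following property. For every $\sigma\in H_2(\tilde M)$ it is contained in a finite system $\Sp$ of disjoint spheres in $M$ such that

{\rm1)} $\sigma$ is a linear combination of lifts of spheres of $\Sp$;

{\rm2)} in the dual tree $T$ of $\Sp$, the lifts of $\Sp'$ lying in the component $x_0$ are exactly the edges of a subtree $T'$.}

\pf{Proof} Given a non-empty system of spheres in $M'$, count the non-simply-connected parts into which it cuts $M'$, and add twice the first Betti number of the graph of adjacency of the parts. By Grushko's theorem this number is bounded. Choose a system for which it is maximal. Then any sphere embedded in a part cuts off a simply connected portion of that part. These spheres generate $\pi_2(M')$ as a module, so loops lying in a part avoid spheres in $M'$, by \S\,1.4.

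In each part, join the boundary spheres by a tree of arcs, and add to the system the frontier of a regular neighborhood of their union. We obtain a system $\Sp'$ whose parts are of two kinds: compact punctured 3-spheres, and manifolds $Y$ with a single boundary sphere. The groups $\pi_1(Y)$ are finitely generated, and by (S) their elements avoid spheres in $M$.

Cut $M$ along $\Sp'$. The class $\sigma$ is a sum of classes coming from the parts $R$. Cap off the boundary spheres of $R$ by balls. In the capped manifold choose a finite system $\Sp_R$ of disjoint spheres, missing the caps, whose lifts span the required classes. Such a system is given by the prime decomposition of a large compact submanifold; for the punctured 3-spheres we take it empty. The union $\Sp$ of $\Sp'$ and all $\Sp_R$ satisfies 1). This remains true if $\Sp_R$ is moved by an isotopy of the capped manifold to another position missing the caps.

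Consider a part $Y\subset R$, with base point on its cap. Each element of $\pi_1(Y)$ fixes a vertex of the dual tree of $\Sp_R$. By Serre's lemma, the finitely generated group $\pi_1(Y)$ has a common fixed vertex. Drag the cap along a path so that its base lift arrives at this vertex; equivalently, move $\Sp_R$ by the inverse isotopy. Do this for all caps. Now all boundary spheres of one lift of $Y$ are adjacent to one vertex of $T$. Since $x_0$ is connected, this implies 2). \fin

\subsection{The inductive step.}

Let $v\in V_n(M')$. We construct isotopy invariants $v_j$ of $j$-knots in $M$, by descending induction on $j$, such that
\begin{itemize}
\item[(E1)] relation (\ref{skein}) holds;
\item[(E2)] $v_j$ satisfies the one-term and four-term relations;
\item[(E3)] on $j$-knots in $M'$, $v_j$ is the index of $v$;
\item[(E4)] $v_j(\tau K)=-v_j(K)$ for horizontal $K$;
\item[(E5)] $v_j=0$ on foreign routes.
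\end{itemize}
We start with $v_j=0$ for $j>n$. Then $v_0$ will be the extension required in Theorem 1.

Suppose that $v_{j+1},v_{j+2},\dots$ are constructed. Relation (\ref{exch}) for $v_{j+1}$ follows from (E1), so Proposition 1 applies to $v_{j+1}$. For a $(j+1)$-knot $L$ in a fibered piece, put $u(L)=v_{j+1}(L)$ if $L$ is horizontal, and $u(L)=0$ otherwise. If $L$ is reversing and is either horizontal or not native, then (E4) and (E5) give
\begin{equation}\label{anti}
v_{j+1}(L)=u(L)-u(\tau L).
\end{equation}

\head{Proposition 3.} {\it The integral of $v_{j+1}$ vanishes over all loops in native routes, and over all loops with trivial trace in mirror routes.}
\medskip

We prove this in \S\S\,2.6 and 2.7. Assuming it, we define $v_j$.

On a foreign route all crossing changes are foreign, by \S\,2.3. So we can put $v_j=0$ there.

On a native route, Proposition 3 provides a solution $v_j$ of (\ref{skein}), unique up to a constant. The curves of the route which lie in $M'$ form a connected set, by Lemma 3. So the constant can be chosen to satisfy (E3).

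Now let $\beta$ be a generic path of horizontal knots in $W$, with group $H$, and let $L$ be one of its crossing changes. The set $X^H$ is one orbit of $C(H)\subset P$, and $P$ normalizes $\gen t$. Hence $L$ is horizontal whenever it is native. The knot $\tau L$ is not native, since its resolutions are not. Applying (\ref{anti}) to $L$ and to $\tau L$, we get
$$\int_{\tau\beta}v_{j+1}=-\int_\beta v_{j+1}.$$
By (F1), in a mirror route all traces are realized by loops in $W$, and the curves lying in $W$ form a connected set. The last formula and Proposition 3 thus show that all integrals over loops in this route vanish, and that (\ref{skein}) has a unique solution on it satisfying (E4). None of these definitions depends on the parametrization of the knots.

It remains to check (E2). Take a generic curve with a cusp or a triple point. All $j$-knots in the corresponding relation have the same group as this curve. By (E1), and by (E2) for $v_{j+1}$, the defect of the relation is unchanged by isotopies and by crossing changes away from the singular points. If the group is native, such moves bring the curve into $M'$, where the relation holds. If it is mirror, they bring the curve into $W$, and (E4) reduces the relation to the native case. If it is foreign, all terms vanish. This completes the step.

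\subsection{Loops with trivial trace.}

Consider a native or mirror route with group $H$; in the native case we take $H\subset\pi'$. By Lemma 5 it is enough to treat the lasso about an edge $\tilde S$ of a tree $T$ from that lemma.

If $H=1$, choose a small knot next to $\tilde S$. Then the lasso has no crossing changes.

If $H\subset\pi'$ and $\tilde S$ is an edge of $zT'$ for some $z\in C(H)$, then our lasso is homologous to the lasso about $z^{-1}\tilde S$. The latter can be performed in $M'$, so the integral vanishes by (E3).

In all other cases, let $T_H$ be the minimal $H$-invariant subtree of $T$. It is unique because the edge stabilizers are trivial, and it may be a single vertex. Choose the knot so that $\tilde K$ lies in the union of the regions corresponding to $T_H$. Let the finger follow a geodesic of $T$ to $\tilde S$. Each crossing change has a label $k$ such that $k^{-1}\tilde S$ is met by $\tilde K$ or by the finger. Thus $k^{-1}\tilde S$ is an edge of $T_H$, or precedes $\tilde S$ on this geodesic.

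If $\gen{H,k}$ is native, then by Lemma 3 it preserves a subtree $zT'$ with $z\in C(H)$. If it is mirror, then it lies in a freely indecomposable group $P$, and so fixes a vertex. In both cases $k$ preserves a subtree which contains $T_H$ but not $\tilde S$. However, the midpoint of $k^{-1}\tilde S$ is strictly closer to this subtree than that of $\tilde S$. This is impossible. So all crossing changes are foreign, and the integral vanishes by (E5).

\subsection{Loops with arbitrary trace.}

Consider a native route with group $H\subset\pi'$. By \S\,2.6, the integral over a loop depends only on its trace. We get a homomorphism $I:C(H)\to G$, and must prove that $I=0$.

We know from \S\,1.4 that $I(g)=0$ if $\gen{H,g}$ is cyclic. Also $I(g)=0$ if $g\in\pi_x$ for some $x\in X^H$. Indeed, by Lemma 3 such a $g$ is conjugate in $C(H)$ to the trace of a loop in $M'$. The mirror routes provide a third source of vanishing.

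\head{Lemma 6.} {\it Let $W$ be a fibered piece with $H\subset P_0$, and let $\pi_x\cap\gen t=1$ for all $x\in X^H$. If $g$ is the trace of a loop which lifts to a closed isotopy of $j$-knots in $W_0$, then $I(g)=0$.}

\pf{Proof} Let $U$ be the open set of curves in $W$ which are projections of $j$-knots in $W_0$ with the given homomorphism $\rho$. The lemma provides a loop $\beta$ in $U$, which we may take generic. All additional double points of curves in $U$ have reversing labels. By the assumption on $X^H$, such curves are horizontal whenever they are native. So (\ref{anti}) gives
$$I(g)=\int_\beta u-\int_{\tau\beta}u.$$
The maps $\varphi_s$, $0\le s\le1/2$, define a homotopy between $\beta$ and $\tau\beta$ inside $U$. It is therefore enough to check that $u$ satisfies the conditions of Proposition 1 in $U$.

There are no cusps in $U$. The terms of a four-term relation have a common group, so either all or none of them are horizontal, and the relation follows from (E2). Let $L\in U$ have two additional double points. If $L$ is horizontal, then so are the four knots in (\ref{exch}), and this relation holds. Otherwise we claim that both its sides vanish. This is clear for the left side if $L_{\times\pm}$ are not horizontal. If they are horizontal, then the left side equals $v_{j+2}(L)$. Now $L$ is not native, and it is not mirror since it has a native reversing resolution. So $v_{j+2}(L)=0$. The right side is treated in the same way. \fin

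Let $g\in C(H)$, and let $\gen{H,g}$ be non-cyclic with $g\ne1$. In particular $H\ne1$. If $g$ has finite order, then $H$ is finite, and $gx_0\in X^H=\{x_0\}$ by Lemma 2(1); thus $I(g)=0$. Otherwise $\gen{H,g}\subset C(g)$ lies in the group $P$ of a Seifert piece $W$.

\pf{The piece is not flat} The element $g$ is not reversing, since its centralizer is not cyclic. We define a subgroup $B\cong\Z^2$ containing $g$ and $t$. If $g\in\gen t$, then $H\subset P_0$ and $H$ has infinite image in the group of the base. We take $h\in H$ whose image has infinite order, and put $B=\gen{h,t}$. If $g\notin\gen t$, we put $B=C(g)\cap P_0=\gen{c,t}$; see (F2).

If $\pi_x\cap B$ has rank 2 for some $x\in X^H$, then $g\in\pi_x$ by Lemma 2(2), and we are done. So let all these intersections be cyclic.

If $g\in\gen t$, they contain $h$, and hence meet $\gen t$ trivially. Lemma 6 applies, with the isotopy given by the circle action.

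If $g\notin\gen t$, then $H\cap B$ is cyclic of index at most 2 in the torsion-free group $H$. So $H$ is cyclic. Its generator is not reversing, because it commutes with the non-cyclic group $\gen{H,g}$. Thus $H\subset\gen h$, where $h=c^mt^l$ with $m\ge0$ and $m,l$ coprime.

If $m=0$, put the knot in a tube around a regular fiber. Moving this fiber along loops in the base and rotating it, we realize all elements of $P_0$ by isotopies in $W$.

If $m>0$, then again $\pi_x\cap\gen t=1$ for $x\in X^H$. Represent $c$ by a generic loop $c(s)$, $s\in\R/\Z$, in $W_0$. The curve $s\mapsto\varphi_{ls}(c(ms))$ is simple and represents $h$. The map $\varphi_{1/m}$ acts on it as the shift of $s$ by $i/m$, where $il\equiv1\pmod m$. Put the knot in an invariant tube around this curve. Apply $\varphi_s$ for $0\le s\le1/m$, and then slide the knot back along the tube. This closed isotopy has trace $g_1=c^{-i}t^{(1-il)/m}$, so $I(g_1)=0$ by Lemma 6. Also $I(h)=0$, since $\gen{H,h}$ is cyclic. The elements $h$ and $g_1$ generate $B$, whence $I(g)=0$.

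\pf{The piece is flat} Here $g$ is a translation. Put $P'=P\cap\pi'$; we may assume that $P'\ne P$. By Lemma 3, $X^H\subset Px_0$.

Suppose that $H$ contains a screw motion $k$. Since $C(k)$ is cyclic, $H$ is not Abelian, and a power of $g$ is a non-trivial power of $k$. By Lemma 2(3), $P'$ is a Klein bottle group. Lemma 2(2), applied to the group generated by $g$ and the translations of $P'$, gives $g\in\pi'$.

So let $H$ consist of translations, and consider the loop $\tilde K+sg$, $0\le s\le1$. If $P'$ is a Klein bottle group, then $W$ is fibered and this loop lifts to an isotopy in the torus $W_0$. By (\ref{flat}), Lemma 6 applies.

Finally, let $P'$ be Abelian. Then so are all groups $P\cap\pi_x$, $x\in X^H$. The label $k$ of any crossing change of our loop is a screw motion. If this crossing change is native or mirror, then $\gen{H,k}$ or, respectively, $\gen{H,tk}$ is Abelian. This is possible only if $H$ is cyclic and parallel to the axis of $k$. For cyclic $H$, choose a line $\ell$ parallel to $H$ such that the strip $\ell+[0,1]g$ misses all screw axes parallel to $\ell$. These axes form a locally finite family, so a generic $\ell$ will do. If $\tilde K$ lies close enough to $\ell$, then no such crossing change occurs. Thus all crossing changes are foreign, and $I(g)=0$.
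\medskip

Proposition 3 and Theorem 1 are proved. \fin

\subsection{Proof of Theorem 2.}

(iii)$\Rightarrow$(i). Surjectivity follows from Theorem 1. Suppose that $v\in V_n(M)$ vanishes on knots in $M'$. Its index $v_n$ is constant on routes, and all routes are native, so $v_n=0$. By induction, $v=0$.

The argument for links is simpler than that for Theorem 1. A route is a product of spaces of maps of connected graphs, and it contains exactly one route of $M'$. All traces are realized in $M'$, and so are the lassos about the edges of $T'$. The tree $T'$ is now $\pi$-invariant. Put the link in the corresponding regions; then the distance argument of \S\,2.6 shows that the lassos about the other edges have no crossing changes. Hence the induction of \S\,2.5 works, with native routes only. Injectivity is proved as above.
\smallskip

(ii)$\Rightarrow$(iii). Suppose that (S) fails. Take $w$ from Proposition 2 and a non-zero $e\in G$. Then $we$ is the first index of an invariant $v\in V_1(M')$. All routes are native, so any extension of $v$ of order $\le1$ has the index $we$ on all 1-knots in $M$. The integral of an index over any loop is zero, which contradicts Proposition 2.
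\smallskip

(i)$\Rightarrow$(ii). Since $r_0$ is onto, (C) holds, $\pi'\subset\pi$, and Lemma 3 applies. Suppose that $\pi'\ne\pi$. Let $a_1,\dots,a_{n-1}$ be non-trivial generators of $\pi'$, and let $a_n\in\pi\sm\pi'$. By Lemma 3, every point of $X$ fixed by $\pi'$ has stabilizer exactly $\pi'$. So no conjugate of the tuple $(a_1,\dots,a_n)$ lies in $\pi'$.

We detect this tuple by equivariant linking numbers, cf.\ \cite{kl1}, \cite{schn}. For a contractible knot $K$ with closed lift $\tilde K$, and for $a\ne1$, let $\lambda_K(a)$ be the linking number of $\tilde K$ and $a\tilde K$ in $\tilde M$. It vanishes for a small circle. A positive crossing change with label $k\ne1$ adds to $\lambda_K$ the characteristic functions of $\{k\}$ and $\{k^{-1}\}$, and one with label 1 does nothing. In particular, $\lambda_K$ has finite support. Put
$$f(K)=\sum\lambda_K(b_1)\cdots\lambda_K(b_n),$$
summing over the distinct tuples $(b_1,\dots,b_n)$ conjugate to $(a_1,\dots,a_n)$. Put $f=0$ on non-contractible knots.

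The number $f(K)$ does not depend on the lift. The invariant $f$ has order $\le n$, because on the resolutions of a singular knot $\lambda_K$ is an affine function of the signs. If $K\subset M'$ is contractible in $M$, then it is contractible in $M'$. So $\lambda_K$ is supported in $\pi'$ for a suitable lift, and $f(K)=0$. On the other hand, $f>0$ on a knot obtained from a small circle by positive crossing changes with labels $a_1,\dots,a_n$. Divide $f$ by the greatest common divisor of its values, and multiply it by a non-zero element of $G$. We obtain a non-zero element of the kernel of $r_n$, a contradiction. \fin

\textsc{Concluding remark.} Unlike Theorem 2, Theorem 1 is special to knots. Take $M'=T^2\times(0,1)\subset T^3$. For two-component links in $M'$, the signed number of crossings of the first component over the second is an invariant of order one. Its index is 1 at every intersection of the two components. Place two simple curves of $T^2$, meeting once, at different heights, and move one of them around the third circle. This loop has exactly one crossing change, so the invariant has no extension of order one to $T^3$.

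\end{document}
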